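# Symmetric measurement assemblages with asymptotically optimal incompatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incompatibility of a uniform and rigidly symmetric measurement assemblage reduces to an eigenvalue problem, but it has remained unclear how incompatible such an assemblage can be. We show that in large dimension $d$ it can match the set of all projective measurements. Our assemblages are the orbits of a Hadamard basis under the complex reflection groups $G(m,1,d)$. For any complex Hadamard matrix and any $m\ge4$, the orbit attains the projective steering threshold of the isotropic states up to $o(1/d)$. For the Sylvester matrix and $m=d^2$, it also attains that of the Werner states up to $o(1/d)$. At this precision it outperforms all dichotomic measurements on both families of states. In addition, we prove that the standard mutually unbiased bases can steer a Werner state in every dimension $2^n$.

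*Introduction.—* The isotropic and the Werner states are the usual benchmarks for quantum steering. With all projective measurements in dimension $d$, they are steerable exactly above the visibilities [1,2]

$$\alpha_{\rm P}=\frac{h_d-1}{d-1},\qquad \beta_{\rm P}=1-\frac1d, \tag{1}$$

where $h_d=\sum_{k\le d}1/k=\ln d+\gamma+O(1/d)$ and $\gamma$ is Euler's constant. Zhang and Chen recently proved that generalised measurements do not lower $\beta_{\rm P}$ [3]. Fine discretisations of the set of all bases approach these values, as observed in Ref. [4]. Exact or optimised results for concrete sets mostly concern few settings or small dimensions [5–7].

Nguyen, Designolle, Barakat and Gühne [8] introduced uniform and rigidly symmetric assemblages, and expressed their thresholds through extremal eigenvalues. From the exceptional complex reflection groups they obtained three assemblages, in dimensions three and four, that steer Werner states better than all dichotomic measurements. Their Appendix D leaves three points open:

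1. No example with this property was found for the isotropic states.
2. The examples for the Werner states stay short of $\beta_{\rm P}$.
3. Mutually unbiased bases (MUBs) cannot steer Werner states in odd prime power dimensions, while in dimension $2^n$ there was only numerical evidence that they can.

In this paper we resolve the first two points in large dimension and the third for every $n$. The first two need more than the leading order in $d$, because dichotomic and projective measurements differ only at order $1/d$; see Table I.

| Measurements | $d\,\alpha^\ast$ (isotropic) | $d(1-\beta^\ast)$ (Werner) |
|---|---|---|
| All dichotomic (Ref. [4], Appendix D) | $\ge\ln d-o(1)$ | $\le\frac12+o(1)$ |
| All projective [1,2] | $\ln d+\gamma-1+o(1)$ | $1$ |
| Sylvester orbit, $m=d^2$ (this work) | $\ln d+\gamma-1+o(1)$ | $1-o(1)$ |

TABLE I. Steering thresholds for large $d$. Smaller $\alpha^\ast$ and $\beta^\ast$ mean stronger incompatibility.

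*Assemblages from Hadamard matrices.—* Let $H$ be a complex Hadamard matrix of order $d$, that is, a matrix with unimodular entries and orthogonal columns. Its normalised columns $e_b$ define a projective measurement. The group $G(m,1,d)$ consists of the monomial matrices whose nonzero entries are $m$th roots of unity. We write $A(H,m)$ for the orbit of the measurement under this group.

Optically, $A(H,m)$ is one symmetric multiport [9], preceded by a permutation of the modes and by phase shifters with $m$ positions. It is far from dense among all bases, since each of its vectors is unbiased to the computational basis.

*Uniformity and rigidity.—* In the terminology of Ref. [8], an outcome is a measurement together with one of its effects. An assemblage is *uniform* if the group is transitive on the outcomes. It is *rigidly symmetric* if the commutant of the stabiliser of each outcome is spanned by a projection and its complement.

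Let $d$ be a prime power, let $H$ be the character table of the additive group of $\mathbb F_d$, and let $m$ be a multiple of the characteristic. For $d=2^n$ this is the Sylvester matrix $H_{yb}=(-1)^{b\cdot y}$. The diagonal matrices of characters lie in $G(m,1,d)$ and permute the $e_b$ transitively, so $A(H,m)$ is uniform.

The permutations $y\mapsto uy+v$ of $\mathbb F_d$, with $u\ne0$, preserve the measurement and fix its constant vector $e_0$. They are doubly transitive, so their commutant is spanned by $\mathbb 1$ and $|e_0\rangle\langle e_0|$. Hence $A(H,m)$ is rigidly symmetric.

*Incompatibility and extreme amplitudes.—* Let $A_z$ be the rank-one effects of a list $M$ of bases. The thresholds $\alpha^\ast$ and $\beta^\ast$ are the largest $\eta\le1$ for which, respectively,

$$A_z^\eta=\eta A_z+(1-\eta)\frac{\mathbb 1}{d},\qquad \bar A_z^\eta=\eta\frac{\mathbb 1-A_z}{d-1}+(1-\eta)\frac{\mathbb 1}{d}$$

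are compatible. They equal the steering thresholds of the isotropic and the Werner states [8].

A parent measurement $F_s$ is indexed by the sections $s$, which select one outcome $s(x)$ of each $x\in M$. For a parent of $A^\eta$, the quantity $\sum_s\operatorname{Tr}(F_s\sum_xA_{s(x)})$ equals $|M|[1+(d-1)\eta]$. For a parent of $\bar A^\eta$, it equals $|M|(1-\eta)$. Since $\sum_s\operatorname{Tr}F_s=d$, we obtain

$$1+(d-1)\alpha^\ast\le\max_\psi\mathbb E\max_b|S_b|^2,\qquad 1-\beta^\ast\ge\min_\psi\mathbb E\min_b|S_b|^2. \tag{2}$$

Here $S_b/\sqrt d$ are the amplitudes of the unit vector $\psi$ in a uniformly random basis from $M$. These are the eigenvalue bounds of Refs. [6,8], and they are equalities for uniform and rigidly symmetric assemblages [8]. For $A(H,m)$,

$$S_b=\sum_{j=1}^d\bar\psi_j\,\varepsilon_j\,H_{y_jb}, \tag{3}$$

with independent uniform $m$th roots of unity $\varepsilon_j$ and a uniformly random bijection $j\mapsto y_j$.

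For a Haar random basis, the two expectations in Eq. (2) are $h_d$ and $1/d$. We have to show that no $\psi$, whether sparse, flat or in between, does appreciably better against Eq. (3).

*Optimality for the isotropic states.—* Our first result holds in every dimension.

**Result 1.** *There is an absolute constant $C$ such that, for every complex Hadamard matrix $H$ of order $d\ge2$ and every $m\ge4$, the assemblage $A(H,m)$ satisfies*

$$\alpha_{\rm P}\le\alpha^\ast\le\alpha_{\rm P}+\frac{C}{d(\ln d)^{1/7}}.$$

*The same holds for the orbit under the diagonal matrices alone.*

In particular, the phases $\pm1,\pm i$ suffice. The lower bound follows from Eq. (1). For the upper bound, Appendix A proves that $\mathbb E\max_b|S_b|^2\le\ln d+\gamma+O((\ln d)^{-1/7})$ for every $\psi$ and every fixed bijection.

Bounds of order $\ln d$ go back to Salem and Zygmund [10]. However, a union bound gives only $\ln d+1$ even with exactly Gaussian tails, and this is the dichotomic value. To reach $\gamma$, we show that correlations between the $S_b$ cannot appreciably increase the maximum, in the spirit of Šidák's inequality [11].

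*Optimality for the Werner states.—* Our second result concerns $n$ qubits.

**Result 2.** *Let $H$ be the Sylvester matrix of order $d=2^n$, and let $m/d\to\infty$ as $n\to\infty$. Then $A(H,m)$ satisfies*

$$\beta_{\rm P}\le\beta^\ast\le\beta_{\rm P}+o(1/d).$$

By Ref. [3], no set of generalised measurements does better at this order. The choice of $H$ now matters. For the Fourier matrix of prime order, $\psi=(|0\rangle+|1\rangle)/\sqrt2$ always has $\min_b|S_b|^2\le\pi^2/(2d^2)$.

Minima of random sums with equal coefficients have been studied before [12]. With arbitrary coefficients there is a new obstacle: the density of $S_b$ at the origin can exceed the Gaussian value, and can even diverge. Appendix B shows that the Gaussian bound is restored by a suitable weight that is common to all $b$. Appendix C combines this with a comparison to conditionally independent amplitudes.

Results 1 and 2 have the following consequences (Appendix D).

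- In every large prime power dimension, a uniform and rigidly symmetric assemblage steers isotropic states that are unsteerable with all dichotomic measurements.
- In every large dimension $2^n$, a single such assemblage does so for both the isotropic and the Werner states.
- A random selection of $\lceil d\ln^4d\rceil$ of its bases retains both thresholds up to $o(1/d)$. At least $d$ measurements are needed to steer any Werner state.

*MUBs in even dimensions.—* The standard MUBs in dimension $2^n$ are stabiliser bases, that is, joint eigenbases of maximal commuting sets of Pauli operators.

**Result 3.** *Any $d$ mutually unbiased stabiliser bases in dimension $d=2^n$ satisfy $\beta^\ast\le1-d^{-d/2}/e$.*

To see this, let $\Pi$ project onto a stabiliser state. As the average of the stabiliser group, $\Pi$ has entries in $\mathbb Z[i,\frac12]$, and a nonzero diagonal entry $\langle y|\Pi|y\rangle$ equals $2^{-k}$ for some $k$. So $(1+i)^k\Pi|y\rangle$ is a unit vector representing the state, with coordinates in $\mathbb Z[i,\frac12]$.

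The overlap of two unbiased vectors of this form has squared modulus $2^{-n}$. By unique factorisation in $\mathbb Z[i]$, it equals $(1+i)^{-n}$ times one of $\pm1,\pm i$.

Now choose one vector from each basis, and let $\Gamma$ be their Gram matrix. We use a congruence, as in the classical argument on odd distances [13]. The matrix $(1+i)^n\Gamma$ has entries in $\mathbb Z[i]$ and reduces to $J-\mathbb 1$ modulo $1+i$, where $J$ is the all-ones matrix. Since $d$ is even, $(J-\mathbb 1)^2=\mathbb 1$ over $\mathbb F_2$. The determinant of $(1+i)^n\Gamma$ is thus a nonzero Gaussian integer, and $\det\Gamma\ge d^{-d/2}$.

Because $\operatorname{Tr}\Gamma=d$, the product of any $d-1$ eigenvalues is at most $[d/(d-1)]^{d-1}<e$. The smallest eigenvalue therefore exceeds $d^{-d/2}/e$. The sum of the $d$ chosen projections has the same spectrum as $\Gamma$, so Eq. (2) gives Result 3.

Together with the odd case [8,14], this shows that the standard MUBs steer a Werner state *if and only if $d$ is even*. They then do so with the least possible number of settings, as was known for generic bases [15].

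*Conclusion.—* Rigid symmetry is compatible with asymptotically optimal steering. One orbit of a finite reflection group reproduces both thresholds of all projective measurements up to $o(1/d)$. Results 1 and 2 are asymptotic, and our proofs give no practical value for the dimension from which dichotomic measurements are beaten. The orbits are also at least exponentially large, while the small subsets are random and lose the symmetry. Finding symmetric assemblages of polynomial size with the same thresholds remains open.

## Appendix A: The largest amplitude

In all appendices, $d$ is large, $L=\ln d$, and $c,C$ are positive constants that may change from line to line. The coefficients $a_j\ge0$ have squares $p_j=a_j^2$ with $\sum_jp_j=1$.

Let $S_b=\sum_ja_jv_{bj}\varepsilon_j$ for $b=1,\dots,d$, where $|v_{bj}|=1$ and the $\varepsilon_j$ are independent uniform $m$th roots of unity, $m\ge4$. We prove that, uniformly in $a$, $v$ and $m$,

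$$\mathbb E\max_b|S_b|^2\le L+\gamma+O(L^{-1/7}). \tag{A1}$$

With Eq. (2), this gives Result 1. We put $\ell=\ln L$, and $\tilde O$ hides powers of $\ell$. A quantity is *negligible* if it decays faster than every power of $L$.

### 1. Tail bounds

Expand $e^{x\cos\theta}$ in modified Bessel functions $I_\nu(x)$, which decrease with $\nu$. For $\zeta\in\mathbb C$ and $x=2|\zeta|$, this gives

$$\mathbb E\,e^{2\operatorname{Re}(\zeta\varepsilon_j)}\le I_0(x)+2\sum_{k\ge1}I_{4k}(x)=\cosh^2|\zeta|\le e^{|\zeta|^2-c\min(|\zeta|^2,|\zeta|^4)}.$$

By Chernoff's bound, for complex $c_j$ and $r\ge0$,

$$\Pr\Big(\operatorname{Re}\sum_jc_j\varepsilon_j\ge r\Big)\le \exp\Big(-r^2\Big/\sum_j|c_j|^2\Big). \tag{A2}$$

If $|S_b|^2\ge t\ge2$, then $\operatorname{Re}(\bar\omega S_b)\ge\sqrt{t-1}$ for one of $\lceil\pi\sqrt t\rceil$ equally spaced phases $\omega$. Keeping the correction term in Chernoff's bound, we get

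$$\Pr(|S_b|^2\ge t)\le C\sqrt t\,e^{-t-cD(t-1)},\qquad D(t)=\sum_j\min(tp_j,t^2p_j^2). \tag{A3}$$

In particular $\mathbb E\max_b|S_b|^4=O(L^2)$, so events of negligible probability contribute negligibly to Eq. (A1).

If $D(L/2)\ge\ell^2$, a union bound gives $\mathbb E\max_b|S_b|^2\le L+o(1)$, and we are done. Otherwise, $\sum_j(Lp_j/2)^2\le D(L/2)+D(L/2)^2$ yields

$$\kappa:=\sum_jp_j^2\le\frac{8\ell^4}{L^2},\qquad \max_ja_j\le\frac{2\ell}{\sqrt L},\qquad\sum_ja_j^3\le\sqrt\kappa. \tag{A4}$$

We assume this from now on.

### 2. Resampling a few phases

Let $q=\ell^2/L$. Obtain $\varepsilon'$ from $\varepsilon$ by resampling each coordinate independently with probability $q$. The pair $(\varepsilon,\varepsilon')$ is exchangeable, and the new sums are

$$S'_b=(1-q)S_b+Y_b,\qquad Y_b=\sum_ja_jv_{bj}\chi_j,\qquad\chi_j=\varepsilon_j'-(1-q)\varepsilon_j.$$

Given $\varepsilon$, the $\chi_j$ are independent and centred, with

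$$|\chi_j|\le2,\qquad\mathbb E|\chi_j|^2=\sigma^2:=1-(1-q)^2,\qquad\mathbb E\chi_j^2=q(1-q)\varepsilon_j^2.$$

Bernstein's inequality and Eq. (A4) give

$$\Pr\big(|Y_b|\ge h/\sqrt L\;\big|\;\varepsilon\big)\le4e^{-ch/\ell}\qquad(h\ge\ell). \tag{A5}$$

Set $t_0=L-\ell$, $\Delta=\ell^4$ and $B=\{b:|S_b|^2\ge L-\Delta\}$. By exchangeability,

$$\Pr(b\notin B,\ |S'_b|^2\ge t_0)=\Pr(|S_b|^2\ge t_0,\ |S_b'|^2<L-\Delta).$$

The last event forces $|Y_b|\ge\Delta/(4\sqrt L)$. By Eqs. (A3) and (A5), these probabilities sum to at most $CL^{3/2}e^{-c\ell^3}$. It therefore suffices to bound the mean of $\max(t_0,\max_{b\in B}|S_b'|^2)$.

Let $\Gamma_{bb'}=\sum_jp_jv_{bj}\bar v_{b'j}$. We call $\varepsilon$ *good* if

- (i) $\max_b|S_b|^2\le L+\ell^2/2$ and $|B|\le e^{2\Delta}$;
- (ii) $|\sum_jp_j\varepsilon_j^2v_{bj}v_{b'j}|\le4\sqrt{\kappa L}$ for all $b,b'$;
- (iii) $\operatorname{Re}(\bar S_bS_{b'}\Gamma_{bb'})\ge-8\Delta$ for all $b,b'\in B$.

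Condition (i) fails with negligible probability by Eq. (A3) and Markov's inequality. The same holds for (ii) by Hoeffding's inequality, since $\mathbb E\varepsilon_j^2=0$.

Suppose that (i) holds and (iii) fails. Round the phases of $S_b,S_{b'}$ to phases $\omega,\omega'$ on a grid of $\lceil L\rceil$ equally spaced points. Then

$$\operatorname{Re}(\bar\omega\omega'\Gamma_{bb'})\le-3\Delta/L,\qquad\operatorname{Re}(\bar\omega S_b+\bar\omega'S_{b'})\ge2\sqrt{L-\Delta-1}.$$

By the first inequality, the coefficients of $\bar\omega S_b+\bar\omega'S_{b'}$ have squared norm at most $2(1-3\Delta/L)$. By Eq. (A2), the second then has probability at most $e^{-2L-3\Delta}$. A union bound over $b,b',\omega,\omega'$ shows that $\varepsilon$ is good except with negligible probability.

### 3. Comparison with independent noise

Fix a good $\varepsilon$. Let $T_b=(1-q)S_b+\sigma g_b$, where the $g_b$ are independent standard complex Gaussians. Define

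$$\mu_b=(1-q)^2|S_b|^2,\quad X_b=2(1-q)\operatorname{Re}(\bar S_bY_b),\quad G_b=2(1-q)\sigma\operatorname{Re}(\bar S_bg_b).$$

Then $|S_b'|^2=\mu_b+X_b+|Y_b|^2$ and $|T_b|^2\ge\mu_b+G_b$. By (i) and Eq. (A5), $\mathbb E\max_{b\in B}|Y_b|^2=\tilde O(1/L)$. Moreover,

$$\operatorname{Cov}(X_b,X_{b'})=2(1-q)^2\operatorname{Re}\Big[\sigma^2\bar S_bS_{b'}\Gamma_{bb'}+q(1-q)\bar S_b\bar S_{b'}\sum_jp_j\varepsilon_j^2v_{bj}v_{b'j}\Big].$$

By (i)–(iii), the matrix $\Sigma=\operatorname{Cov}X-\operatorname{Cov}G$ satisfies $\Sigma_{bb}\le\delta$ and $\Sigma_{bb'}\ge-\delta$ for all $b,b'\in B$, where $\delta=\tilde O(L^{-1/2})$.

Following Ref. [16], we smooth the maximum by

$$F(x)=\lambda^{-1}\ln\Big(e^{\lambda t_0}+\sum_{b\in B}e^{\lambda(\mu_b+x_b)}\Big),\qquad\lambda=L^{1/6}.$$

This differs from $\max(t_0,\max_{b\in B}(\mu_b+x_b))$ by $\tilde O(1/\lambda)$. Its third derivative in a direction $h$ is at most $8\lambda^2\|h\|_\infty^3$ in modulus.

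Replace the $\chi_j$ one at a time by planar Gaussians with the same covariance, and call the resulting vector $\tilde X$. Both variables have third absolute moment $O(\sigma^2)$, so Taylor's formula gives

$$|\mathbb EF(X)-\mathbb EF(\tilde X)|\le C\lambda^2L^{3/2}\sigma^2\sum_ja_j^3=\tilde O(L^{-1/6}).$$

The derivatives $\nu_b=\partial_bF$ are nonnegative and sum to at most one. Gaussian integration by parts then gives

$$\frac{\mathrm d}{\mathrm ds}\mathbb EF\big(\sqrt s\tilde X+\sqrt{1-s}\,G\big)=\frac\lambda2\,\mathbb E\Big[\sum_b\nu_b\Sigma_{bb}-\sum_{b,b'}\nu_b\nu_{b'}\Sigma_{bb'}\Big]\le\lambda\delta.$$

Collecting the errors and averaging over $\varepsilon$, we find

$$\mathbb E\max_b|S_b|^2\le\mathbb E\max\big(t_0,\max_b|T_b|^2\big)+\tilde O(L^{-1/6}). \tag{A6}$$

### 4. The smoothed maximum

We first bound the density $f$ of $T_b$ at a point $w$ with $|w|^2\le2L$. Tilt the probability measure by $e^{2\operatorname{Re}(\bar wT_b)}$. The normalising factor is at most $e^{|w|^2}$, so $f(w)\le e^{-|w|^2}\tilde f(w)$, where $\tilde f$ is the tilted density.

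The summands remain independent under the tilt, and $g_b$ is merely shifted. The indices with $a_j\le L^{-3/4}$ carry weight at least $1-\kappa L^{3/2}=1-\tilde O(L^{-1/2})$. For these indices, the tilted law of $\varepsilon_j$ is within a factor $1+O(L^{-1/4})$ of the uniform law.

For a characteristic function $\phi$, the quantity $1-|\phi|^2$ is the mean of the nonnegative function $1-\cos$ over two independent copies. Hence, for $|\xi|\le\sqrt L$, each of these summands has

$$1-|\phi_j(\xi)|^2\ge\big(1-O(L^{-1/4})\big)\,p_j|\xi|^2/2.$$

For $|\xi|>\sqrt L$ we use the Gaussian factor $e^{-\sigma^2|\xi|^2/4}$, whose integral over that region is negligible. Fourier inversion gives $\tilde f\le(1+O(L^{-1/4}))/\pi$.

The bound (A3) without $D$ also holds for $T_b$, and it controls the region $|w|^2>2L$. Thus there is $d'=(1+O(L^{-1/4}))d$ such that

$$(1+1/L)\sum_b\Pr(|T_b|^2>t)\le d'e^{-t}\qquad(t_0\le t\le L+2\ell).$$

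Given $\varepsilon$, the events $|T_b|^2>t$ are independent. Call their probabilities $\pi_b$. For good $\varepsilon$, condition (i) gives $\sqrt t-(1-q)|S_b|\ge\ell^2/(2\sqrt L)$, so $\pi_b\le e^{-\ell^2/8}$. Consequently $\prod_b(1-\pi_b)\ge\exp[-(1+1/L)\sum_b\pi_b]$. By Jensen's inequality, up to a negligible error,

$$\Pr\big(\max_b|T_b|^2>t\big)\le1-\exp(-d'e^{-t}).$$

The right-hand side is the tail of a Gumbel variable with mean $\ln d'+\gamma$. Flooring that variable at $t_0$ changes its mean negligibly. The range $t>L+2\ell$ contributes $O(L^{-3/2})$ by a union bound. Integrating over $t$ and using Eq. (A6) proves Eq. (A1).

## Appendix B: A weighted inequality for planar random walks

Let $S=\sum_jz_j$ with $z_j=a_je^{i\theta_j}$ and independent uniform angles. We discard the vanishing $a_j$ and assume that at least eight remain.

For a trigonometric polynomial $V(\theta)$, the measure $\mathbb E[V;S\in\cdot\,]$ has a continuous density, even after one step is removed from $S$. Indeed, its Fourier transform is a finite sum of products of Bessel functions and is $O(|\xi|^{-7/2})$. Let $\langle V\rangle$ be $\pi$ times this density at the origin. A standard complex Gaussian would have $\langle1\rangle=1$.

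Define

$$u_j=\frac{p_j}{1-p_j},\qquad v_j=\frac{2}{1-p_j}\sum_{l\ne j}p_l\sin^2(\theta_l-\theta_j),\qquad W=\sum_jp_j\Big(1+\frac{u_j}3\Big)v_j.$$

The weight $W$ is unchanged when any $z_j$ changes sign. We prove that

$$\langle W\rangle\le1\le\mathbb E\sqrt W. \tag{B1}$$

### 1. The weighted density

Let $R_j=S-z_j$ and $P_j=\Pr(|R_j|<a_j)$. By Cauchy's formula, the average of $z_j/S$ over $\theta_j$ is the indicator of $|R_j|<a_j$. Since $S$ has bounded density, $1/|S|$ is integrable. Summing over $j$ gives the identity behind Rayleigh's theorem on random walks [17],

$$\sum_jP_j=1. \tag{B2}$$

Fix $j$ and drop this index. Write

$$s=1-p,\qquad Q=|R|^2,\qquad\tau=\sum_{l\ne j}p_l\sin^2(\theta_l-\arg R)\le s.$$

On the torus of the angles $\theta_l$, $l\neq j$, direct differentiation gives $\nabla^2Q=2(s-Q)$ and $|\nabla Q|^2=4Q\tau$. Integration by parts then yields, for continuous piecewise linear $h$,

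$$\mathbb E[(s-Q)h(Q)]=-2\,\mathbb E[Q\tau h'(Q)]. \tag{B3}$$

The measure $\mathbb E[\tau;R\in\cdot\,]$ has a radial density $g(|w|^2)$, which is continuous for $w\ne0$. Letting $h$ tend to the indicator of $[0,p]$ in Eq. (B3) gives

$$N:=\mathbb E[s-Q;\,Q<p]=2\pi p\,g(p)\ge0.$$

At $S=0$ we have $R=-z_j$, and hence $v=2\tau/s$. Therefore $\langle v\rangle=2\pi g(p)/s=N/(ps)$.

Suppose $P>0$, and let $t=N/(sP)$. This is the conditional mean of $1-Q/s$ given $Q<p$, so $0\le t\le1$. Taking $h(Q)=(p-Q)_+$ in Eq. (B3) and using $\tau\le s$, we get

$$\mathbb E[(s-Q)(p-Q)\mid Q<p]\le2s\,\mathbb E[Q\mid Q<p].$$

Jensen's inequality turns this into $t(u-1+t)\le2(1-t)$. Thus $tu\le3(1-t)$, that is, $t(1+u/3)\le1$. We conclude that

$$p_j(1+u_j/3)\langle v_j\rangle\le P_j.$$

This also holds if $P_j=0$, because then $N=0$. Summing and using Eq. (B2) gives $\langle W\rangle\le1$.

### 2. The size of the weight

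Write $v_j=1-X$, where $X=\sum_{l\ne j}w_l\cos2(\theta_l-\theta_j)$ and $w_l=p_l/(1-p_j)$. Let $\kappa_j=\sum_{l\ne j}w_l^2\le1$. The variable $X$ is symmetric and satisfies $|X|\le1$. Since $\sum_lw_l^4\ge\kappa_j^3$ by Jensen's inequality,

$$\mathbb EX^2=\frac{\kappa_j}2,\qquad\mathbb EX^4=\frac34\kappa_j^2-\frac38\sum_lw_l^4\le\frac38\kappa_j^2(2-\kappa_j).$$

The power series of $\frac12(\sqrt{1+x}+\sqrt{1-x})$ starts with $1-x^2/8$. Its remaining coefficients are nonpositive and sum to $1/\sqrt2-7/8>-0.17$. Hence

$$\mathbb E\sqrt{v_j}\ge1-\frac{\kappa_j}{16}-\Big(\frac1{16}+\frac1{800}\Big)\kappa_j^2(2-\kappa_j)\ge1-\frac{\kappa_j}8-\frac{\kappa_j^2}{128}\ge\sqrt{1-\frac{\kappa_j}4}.$$

The reverse Minkowski inequality with exponent $1/2$, together with $\kappa_j\le1$, gives

$$\big(\mathbb E\sqrt W\big)^2\ge\sum_jp_j\Big(1+\frac{u_j}3\Big)\Big(1-\frac{\kappa_j}4\Big)\ge1+\frac14\sum_jp_j(u_j-\kappa_j).$$

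Finally,

$$\sum_jp_j(u_j-\kappa_j)=\sum_{j<l}p_jp_l(p_j-p_l)\Big[\frac1{(1-p_j)^2}-\frac1{(1-p_l)^2}\Big]\ge0.$$

This proves Eq. (B1).

## Appendix C: The smallest amplitude

In the setting of Result 2, we prove that, uniformly in $\psi$,

$$\mathbb E\min\big(L,\;d\min_b|S_b|^2\big)\ge1-o(1). \tag{C1}$$

With Eq. (2), this gives Result 2. It suffices to show that every sequence of states with $d\to\infty$ has a subsequence satisfying Eq. (C1). Constants may depend on the subsequence.

### 1. Reductions

Multiplying each $\varepsilon_j$ by an independent phase, uniform in $[-\pi/m,\pi/m]$, makes it uniform on the circle. This changes each $S_b$ by at most $\pi\sqrt d/m=o(d^{-1/2})$. Deleting the coefficients smaller than $d^{-2}$ changes $S_b$ by at most $1/d$, and renormalising costs a factor $1+O(d^{-3})$. None of these changes affects Eq. (C1).

We may thus assume that

$$S_b=\sum_jz_j(-1)^{b\cdot y_j},\qquad b,y_j\in\mathbb F_2^n,$$

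where the $z_j=a_je^{i\theta_j}$ have independent uniform angles, $a_1\ge a_2\ge\cdots$, and every nonzero $a_j$ is at least $d^{-2}$. Each $S_b$ has the law of $S=\sum_jz_j$. We pass to a subsequence along which every $p_j$ converges. Write $Z_k=\sum_{j>k}z_j$ and $\sigma_k^2=\sum_{j>k}p_j$.

The characteristic function of $z_j$ is $J_0(a_j|\xi|)$, and $|J_0(x)|\le(1+cx^2)^{-1/4}$. By concavity of the logarithm,

$$\prod_j|J_0(x_j)|\le(1+cX/N)^{-N/4}\quad\text{if }\ \sum_jx_j^2\ge X\ \text{ and }\ \max_jx_j^2\le X/N. \tag{C2}$$

### 2. Nearly sparse states

Suppose $\sigma_k\to0$ for some fixed $k$. Then $a_1$ stays bounded away from zero. So there is $\delta>0$ such that, with probability at least $1/2$, all sums $\pm z_1\pm\dots\pm z_k$ have modulus at least $\delta$. We claim that

$$\Pr(|w+Z_k|\le r)=o(r^2)\quad\text{uniformly for }|w|\ge\delta,\ r\le\delta/4. \tag{C3}$$

Let $K\ge k$ be the first index with $p_{K+1}\le\sigma_K^2/20$. Up to that index the $\sigma_j$ decay geometrically, so $\sum_{k<j\le K}a_j\le40\sigma_k=o(1)$. The event in Eq. (C3) therefore forces $|Z_K|\ge\delta/2$, and we may assume $\sigma_K>0$.

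Split $Z_K$ into its terms of even and of odd index. Each half has weight at least $0.45\,\sigma_K^2$, so its density is at most $C/\sigma_K^2$ by Eq. (C2) with $N=9$. One half must have modulus at least $\delta/4$, which has probability $O(\sigma_K^4)$ by its fourth moment. The other half must then fall into a given disc of radius $r$. The total probability is $O(\sigma_K^2r^2)$, which proves Eq. (C3).

A union bound now gives $\Pr(d\min_b|S_b|^2>t)\ge\frac12-o(1)$ for every fixed $t$. This implies Eq. (C1).

### 3. Comparison with conditionally independent amplitudes

From now on, suppose that $\lim\sigma_k>0$ for every $k$. Then $S$, with any fixed number of its terms removed, has a characteristic function bounded by $C(1+|\xi|)^{-4}$. If infinitely many $p_j$ have positive limits, eight such terms give this bound. Otherwise, apply Eq. (C2) with $N=8$ to the terms beyond the last positive limit. All these densities are therefore bounded and Lipschitz, uniformly in $d$.

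Fix $k$ and $t$, and put $r=\sqrt{t/d}$. Let $\rho$ be $\pi$ times the conditional density of $S$ at the origin, given $z_1^2,\dots,z_k^2$. We claim that

$$\Pr\big(\min_b|S_b|>r\big)\ge\mathbb E\,e^{-t\rho}-o(1). \tag{C4}$$

Let $K\ge k$ now be the first index with $p_{K+1}\le d^{-1/4}\sigma_K^2$, and write $\sigma=\sigma_K$. A nonzero $\sigma_j^2$ is at least $d^{-4}$, so $K=O(d^{1/4}L)$. Split $S_b=U_b+Y_b$ into the terms with $j\le K$ and those with $j>K$. Set $\varphi(w)=\Pr(|w+Z_K|>r)$.

*The small coefficients.* We first show that

$$\Pr\big(\min_b|S_b|>r\big)=\mathbb E\prod_b\varphi(U_b)+o(1). \tag{C5}$$

This is exact if $\sigma=0$, so let $\sigma>0$. With probability $1-o(1)$,

- (a) $|\sum_{j>K}p_j(-1)^{b\cdot y_j}|\le d^{-1/10}\sigma^2$ for all $b\ne0$;
- (b) at most $Ld(r+\sigma L)^2$ indices $b$ have $|U_b|\le r+\sigma L$.

For (a), the signs are a random arrangement of a balanced list and hence negatively associated [18]. Hoeffding's bound applies and gives the failure probability $2\exp(-d^{1/20}/2)$ for each $b$. For (b), use Markov's inequality and

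$$\Pr(|U_b|\le x)\le2\Pr(|S|\le x+2\sigma)\le C(x+2\sigma)^2.$$

Condition on $z_1,\dots,z_K$ and on all $y_j$, such that (a) and (b) hold. Fix $i$ and take distinct $b_1,\dots,b_i$. By (a), the characteristic function of $(Y_{b_1},\dots,Y_{b_i})/\sigma$ at $\xi\in\mathbb C^i$ is $\prod_{j>K}J_0(x_j)$, where

$$x_j^2\le i\,d^{-1/4}|\xi|^2,\qquad\sum_{j>K}x_j^2=\big(1+O(d^{-1/10})\big)|\xi|^2.$$

For $|\xi|\le d^{1/100}$ use $\ln J_0(x)=-x^2/4+O(x^4)$. For larger $|\xi|$ use Eq. (C2) with $X=|\xi|^2/2$ and $N=100i$. By Fourier inversion, the joint density is uniformly within $O(d^{-1/10})$ of the standard Gaussian one. The case $i=1$ gives the same conclusion when the $Y_b$ are replaced by independent copies of $Z_K$.

In both the true and the independent model, consider the events

$$E_b=\{|U_b+Y_b|\le r,\ |Y_b|\le\sigma L\}.$$

The restriction $|Y_b|\le\sigma L$ holds for all $b$ with probability $1-o(1)$, because Eq. (A3) is also valid for uniform phases. Only the indices in (b) give nonempty events. Each event confines $Y_b/\sigma$ to an area at most $\pi\min(r/\sigma,L)^2$, and this area times the count in (b) is $O(L^3)$.

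The $i$th inclusion–exclusion sums of the two models thus differ by $O(L^{3i}d^{-1/10})=o(1)$. In the independent model, this sum is at most $\Lambda^i/i!$, where $\Lambda=\sum_b[1-\varphi(U_b)]$. By Bonferroni's inequalities, the two probabilities that no $E_b$ occurs differ by at most $\min(1,\Lambda^i/i!)+o(1)$. Since $\mathbb E\Lambda=d\Pr(|S|\le r)=O(1)$, letting $d\to\infty$ and then $i\to\infty$ proves Eq. (C5).

*The large coefficients.* At a cost of $K^2/d=o(1)$ in total variation, we may take $y_1,\dots,y_K$ independent and uniform. Condition on $z_1^2,\dots,z_K^2$ and fix square roots $\zeta_j$ of these numbers. Then

$$U_b=f\Big(s+\sum_{i=1}^nb_ih_i\Big),\qquad f(s)=\sum_{j\le K}(-1)^{s_j}\zeta_j,$$

where $b_i$ now denotes the $i$th bit of $b$, and $s,h_1,\dots,h_n$ are independent and uniform in $\mathbb F_2^K$.

We use the Cauchy–Schwarz argument for Gowers norms [19]. Set $\Phi_0=\varphi\circ f$ and $\Phi_i(s)=\Phi_{i-1}(s)\Phi_{i-1}(s+h_i)$. Then $\mathbb E\Phi_i=\mathbb E(\mathbb E_s\Phi_{i-1})^2\ge(\mathbb E\Phi_{i-1})^2$. Iterating $n$ times gives

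$$\mathbb E\Big[\prod_b\varphi(U_b)\,\Big|\,z_1^2,\dots,z_K^2\Big]\ge\Pr\big(|S|>r\,\big|\,z_1^2,\dots,z_K^2\big)^d.$$

After taking expectations, Jensen's inequality lets us replace $K$ by $k$ on the right. The Lipschitz bound gives $\Pr(|S|\le r\mid z_1^2,\dots,z_k^2)=r^2(\rho+O(r))$. This proves Eq. (C4).

### 4. Using the weight

Let $W$ be the weight of Appendix B, and let $W_k=\mathbb E[W\mid z_1^2,\dots,z_k^2]$. Jensen's inequality and Eq. (B1) give $\mathbb E\sqrt{W_k}\ge1$.

The constants in this subsection do not depend on $k$. Since $1-p_j\ge\sigma_1^2\ge c$, we have $\mathbb EW_k\le C$. For the same reason, $W-W_k$ is a combination of the functions $\cos2(\theta_l-\theta_j)$ with $j<l$ and $l>k$, with coefficients at most $Cp_jp_l$ in modulus.

Each such cosine has mean zero in $\theta_l$, and the density of $S-z_j-z_l$ is uniformly Lipschitz. Hence $|\langle\cos2(\theta_l-\theta_j)\rangle|\le Ca_l\le C/\sqrt k$. By Eq. (B1),

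$$\mathbb E[W_k\rho]=\langle W_k\rangle\le1+C/\sqrt k.$$

For fixed $T$, the bound $1-e^{-x}\ge x/(1+x)$ and the Cauchy–Schwarz inequality give

$$\int_0^T\mathbb E\,e^{-t\rho}\,\mathrm dt\ge\mathbb E\frac1{\rho+1/T}\ge\frac{(\mathbb E\sqrt{W_k})^2}{\mathbb E[W_k(\rho+1/T)]}\ge\frac1{1+C/\sqrt k+C/T}.$$

By Eq. (C4) and bounded convergence, the left-hand side of Eq. (C1) is at least this quantity minus $o(1)$. Letting $d\to\infty$ and then $k,T\to\infty$ completes the proof.

## Appendix D: Consequences for Einstein–Podolsky–Rosen steering

### 1. Comparison with all dichotomic measurements

Nguyen and Gühne [4] computed the thresholds of dichotomic measurements rank by rank. For rank one they found

$$1-d^{-1/(d-1)}=\frac{L+o(1)}d,\qquad(d-1)^2\Big[1-\Big(1-\frac1d\Big)^{1/(d-1)}\Big]=1-\frac1{2d}+O(d^{-2}).$$

They verified that rank one is optimal for $d\le10^5$. Our comparison concerns large $d$, so we check that their model gives the bounds of Table I there.

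By convexity and complementation, it suffices to simulate projections $P$ of rank $k\le d/2$. The parent measurement is $d|\phi\rangle\langle\phi|$ with Haar distributed $\phi$. Let

$$X_k=\langle\phi|P|\phi\rangle,\qquad V_k=\frac{dX_k-k}{d-k}.$$

Answering $P$ on the top fraction $k/d$ of the values of $X_k$ reproduces the isotropic visibility $\mathbb E[V_k\mid\text{top}]$. Answering on the bottom fraction reproduces the Werner visibility $-(d-1)\mathbb E[V_k\mid\text{bottom}]$. Smaller visibilities follow by mixing with a random answer. For $k=1$ these are the values above.

For $2\le k\le L^4$, take a subprojection of rank $j=\min(k,6)$. Since $\mathbb E[V_k\mid X_j]=V_j$, both visibilities are at least those computed from $V_j$ with the same fraction $k/d$. As $X_j$ has the law $\mathrm{Beta}(j,d-j)$,

$$\Pr(dX_j>L+7)\ge cL^{j-1}/d>k/d.$$

So the isotropic visibility is at least $(L+1)/d$. On the bottom fraction $dX_j=o(1)$, so the Werner visibility exceeds one.

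For $k>L^4$, the law of $X_k$ is log-concave, with standard deviation at least $\sqrt{k/3}/d$. Its means on the upper and lower halves therefore differ from $k/d$ by at least $cL^2/d$. Smaller fractions only increase this difference. The two visibilities are then at least $cL^2/d$ and $cL^2$.

This gives the first row of Table I. Since $\gamma<1$, Results 1 and 2 beat both dichotomic thresholds for large $d$.

### 2. The number of measurements

Draw $N=\lceil dL^4\rceil$ bases independently from the assemblage of Result 2. For fixed $\psi$, the random variables in Eqs. (A1) and (C1) have subexponential norm $O(L)$. By Bernstein's inequality, their empirical means are within $L^{-1/4}$ of their expectations, except with probability $4\exp(-cdL^{3/2})$.

Both variables are $2d^2$-Lipschitz in $\psi$, and the unit sphere has a $d^{-3}$-net of size $e^{O(dL)}$. With high probability, the empirical means are thus accurate to $o(1)$ for all $\psi$ at once. By Eq. (2), the sample retains both thresholds up to $o(1/d)$.

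This number of settings is optimal up to the factor $L^4$. The Werner state of visibility one is the two-party marginal of the totally antisymmetric state of $d$ qudits. Any $d-1$ measurements can be performed simultaneously on $d-1$ of these qudits. As in Ref. [20], this yields a local hidden state model for the remaining one.
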